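\documentclass[11pt]{article}
\usepackage{latexsym,amssymb}
\usepackage{amsmath}

\newtheorem{theorem}{\bf Theorem}[section]
\newtheorem{lemma}{\bf Lemma}[section]
\newtheorem{corollary}{\bf Corollary}[section]
\newtheorem{remark}{\bf Remark}[section]

\numberwithin{equation}{section}

\begin{document}

\title{Explicit supersolutions for a weakly coupled parabolic system}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the existence theorem of Ishige, Kawakami and Sier\.{z}\c{e}ga for the system
$$
\partial_t u=\Delta u+v^p,\qquad \partial_t v=\Delta v+u^q
$$
with nonnegative initial functions in uniformly local weak Lebesgue spaces.
One Euler step for the associated ordinary differential equations,
started from fractional powers of a solution of the heat equation, is a supersolution,
and this is checked by computing one second derivative.
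Neither an auxiliary nonlinear equation nor an estimate of the Duhamel term is needed,
even in the critical case.
We also correct one hypothesis of the theorem.
\end{abstract}

\section{Introduction}
We study the solvability of
\begin{equation}
\label{eq:1.1}
\left\{
\begin{array}{ll}
\partial_t u=\Delta u+v^p,\qquad & x\in\Omega,\,\,\,t>0,\vspace{3pt}\\
\partial_t v=\Delta v+u^q, & x\in\Omega,\,\,\,t>0,\vspace{3pt}\\
u=v=0, & x\in\partial\Omega,\,\,\,t>0,\vspace{3pt}\\
u(x,0)=u_0(x),\quad v(x,0)=v_0(x),\qquad & x\in\Omega.
\end{array}
\right.
\end{equation}
Here $p,q\ge 0$, the smooth domain $\Omega\subset{\bf R}^N$ need not be bounded,
and the initial functions are nonnegative and may be singular.
For background we refer to \cite{EH, QS} and \cite[Section~32]{QSBook}.
When $u_0$ and $v_0$ have integrability exponents $r_1$ and $r_2$, the relevant numbers are
$$
P=P(r_1,r_2):=N\left(\frac{p}{r_2}-\frac{1}{r_1}\right),
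\qquad
Q=Q(r_1,r_2):=N\left(\frac{q}{r_1}-\frac{1}{r_2}\right).
$$
The following two results are the closest to this paper.
\begin{itemize}
\item[(A)]
Ishige, Kawakami and Sier\.{z}\c{e}ga \cite[Theorem~3.1]{IKS} gave sufficient conditions
for the existence of solutions with
$(u_0,v_0)\in L^{r_1,\infty}_{\rm uloc}(\Omega)\times L^{r_2,\infty}_{\rm uloc}(\Omega)$,
up to and including the critical case $\max\{P,Q\}=2$, together with pointwise bounds.
They dominate powers of $u$ and $v$ by a solution of a scalar equation
$\partial_t w=\Delta w+\alpha w^A+\beta w^B$,
which they solve by the method of Robinson and Sier\.{z}\c{e}ga \cite{RS}.
\item[(B)]
For $\Omega={\bf R}^N$ and $P=Q=2$, Fujishima and Ishige \cite[Theorem~3.1]{FI}
dispensed with the scalar equation.
They insert $(2h^a,2h^b)$ into the integral equations,
where $h$ solves the heat equation with initial function $u_0^{1/a}+v_0^{1/b}$.
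See also \cite[Theorem~1.1]{FIK}.
\end{itemize}
Both proofs rest on an estimate of the Duhamel term.
A power of $h$ is split into two factors, one bounded in $L^\infty$ and one passed through the heat semigroup;
a singular power of time is integrated; and a second $L^\infty$ bound restores the required power of $h$.
The exponents have to be adjusted so that the splitting is possible and the integral converges.

Our purpose is to prove the theorem in (A) without this estimate.
One of its hypotheses needs a correction:
the maximum in \cite[(3.3)]{IKS} must be a minimum, as is used in the proof there,
and with the maximum the assertion is false (Remark~\ref{Remark:3.2}).
After this correction, Theorem~\ref{Theorem:3.1} below contains all of \cite[Theorem~3.1]{IKS},
in part under weaker assumptions.

The construction is as follows.
If $h>0$ solves the heat equation and $F=F(t,\xi)$, then
\begin{equation}
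\label{eq:1.2}
(\partial_t-\Delta)\,[F(t,h)]=F_t(t,h)-F_{\xi\xi}(t,h)|\nabla h|^2.
\end{equation}
So a supersolution of the ordinary differential system $u'=v^p$, $v'=u^q$
that is concave in a parameter $\xi$ becomes a supersolution of \eqref{eq:1.1} when we put $\xi=h$.
Take $0<a,b<1$ and make one Euler step from $(\xi^a,\xi^b)$, with the slope evaluated at $(2\xi^a,2\xi^b)$:
\begin{equation}
\label{eq:1.3}
F(t,\xi):=\xi^a+t\,(2\xi^b)^p,\qquad G(t,\xi):=\xi^b+t\,(2\xi^a)^q.
\end{equation}
Suppose that each increment is small compared with the first term.
Then $F\le 2\xi^a$ and $G\le 2\xi^b$, so that $F_t\ge G^p$ and $G_t\ge F^q$.
Moreover, the strict concavity of $\xi^a$ and $\xi^b$ outweighs any convexity of the increments.
The smallness required at $\xi=h$ is just the scale invariant decay estimate for the heat equation.
No power of time is integrated, and so the critical case is no different from the subcritical one.
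This proves the main part, assertion~(ii), of the theorem.
For the other two assertions it suffices to multiply $\xi^a$ and $\xi^b$ by functions of time.

Several ingredients are known.
The choice of $h$ is that of \cite{RS, IKS, FI}.
Multiplying a solution of the heat equation by a function of time is a classical device \cite{W, M},
and so is composing it with the flow of the ordinary differential equation to get a subsolution \cite{M}.
Concave functions of solutions of nonlinear equations serve as supersolutions in \cite{BCMR, FIo, T}.
What we add is the use of the time-dependent concave functions \eqref{eq:1.3},
which we have not found in the literature.

Section~2 contains a linear estimate and the passage from $(F,G)$ to a solution.
In Section~3 we state and prove the theorem and compare it with the statement in \cite{IKS}.

\section{Preliminaries}
The letter $C$ stands for positive constants that may change from line to line,
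and $0^0:=1$.
Let $\Gamma(x,t):=(4\pi t)^{-N/2}e^{-|x|^2/4t}$ and let $\Gamma_\Omega$ be the Dirichlet heat kernel of $\Omega$.
We use the standard facts that $0<\Gamma_\Omega(x,y,t)\le\Gamma(x-y,t)$
and that $\Gamma_D\uparrow\Gamma_\Omega$ as bounded smooth domains $D\Subset\Omega$ exhaust $\Omega$
(see \cite{D}).
For measurable $\phi\ge 0$ put
$$
[S(t)\phi](x):=\int_\Omega\Gamma_\Omega(x,y,t)\phi(y)\,dy.
$$
Since $S(t)1\le 1$, the function $t\mapsto\|S(t)\phi\|_\infty$ is nonincreasing.
If it is finite for all $t>0$, then $S(t)\phi$ is a smooth solution of the heat equation in $\Omega\times(0,\infty)$.

For measurable $f\ge 0$ and $\rho>0$ we set
$$
|||f|||_{1,\rho}:=\sup_{x\in\overline{\Omega}}\int_{\Omega\cap B(x,\rho)}f\,dy,
\qquad
[f]_\rho:=\sup_{x\in\overline{\Omega},\,\lambda>0}\lambda\,\bigl|\{y\in\Omega\cap B(x,\rho):f(y)>\lambda\}\bigr|.
$$
By Chebyshev's inequality, $[f]_\rho\le|||f|||_{1,\rho}$.
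For $1<r<\infty$ we write $f\in L^{r,\infty}_{\rm uloc}(\Omega)$ if $[f^r]_1<\infty$.
For $r=1$ we keep the convention of \cite{IKS} that this means $|||f|||_{1,1}<\infty$.

The two inequalities in the next lemma are known.
For the first see \cite[Lemma~2.1]{HI}; the second is Kolmogorov's inequality.
\begin{lemma}
\label{Lemma:2.1}
Let $f\ge 0$ be measurable and $0<\theta<1$. Then, for all $t>0$ and $\rho>0$,
$$
\|S(t)f\|_\infty\le Ct^{-\frac{N}{2}}|||f|||_{1,\sqrt{t}},
\qquad
|||f^\theta|||_{1,\rho}\le C\rho^{N(1-\theta)}[f]_\rho^\theta,
$$
where $C$ depends only on $N$ and $\theta$.
\end{lemma}
{\bf Proof.}
Extend $f$ by zero and let $B:=B(0,\sqrt{t}/2)$.
For $z\in B$ we have $|x-z|^2\le 2|x|^2+t/2$, hence $\Gamma(x,t)\le C\,\Gamma(x-z,2t)$.
Averaging over $z\in B$ gives
$$
[S(t)f](x)\le\frac{C}{|B|}\int_{{\bf R}^N}\Gamma(x-y,2t)\biggl(\int_{y+B}f\biggr)dy.
$$
If $y+B$ meets $\Omega$, it lies in a ball of radius $\sqrt{t}$ centered in $\Omega$.
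This proves the first inequality. For the second, with $E:=\Omega\cap B(x,\rho)$,
$$
\int_E f^\theta\,dy
\le\int_0^\infty\min\left\{|E|,\frac{[f]_\rho}{\lambda}\right\}\theta\lambda^{\theta-1}\,d\lambda
=\frac{|E|^{1-\theta}[f]_\rho^\theta}{1-\theta}.
\qquad\Box
$$

Let $I=(0,T]$ or $I=(0,\infty)$.
A {\it solution} of \eqref{eq:1.1} in $\Omega\times I$ is a pair $(u,v)$ of nonnegative measurable functions,
bounded on $\Omega\times J$ for every compact $J\subset I$, such that $(u,v)=\Phi(u,v)$, where
$$
\Phi(u,v)(t):=\left(S(t)u_0+\int_0^tS(t-s)v(s)^p\,ds,\;\;S(t)v_0+\int_0^tS(t-s)u(s)^q\,ds\right).
$$
The following lemma combines \eqref{eq:1.2} with the usual monotone iteration.
\begin{lemma}
\label{Lemma:2.2}
Let $a,b\in(0,1]$ and $c\ge 0$, and let $\phi\ge 0$ be measurable with $u_0\le\phi^a$ and $v_0\le\phi^b$.
Assume that $h(t):=c+S(t)\phi$ is positive and bounded for each $t>0$.
Let $F,G\in C(I\times[0,\infty))$ be of class $C^1$ in $t$ and $C^2$ in $\xi>0$, and assume that
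\begin{equation}
\label{eq:2.1}
F\ge\xi^a,\quad F_{\xi\xi}\le 0,\quad F_t\ge G^p,
\qquad\quad
G\ge\xi^b,\quad G_{\xi\xi}\le 0,\quad G_t\ge F^q
\end{equation}
at the points $(t,\xi)=(t,h(x,t))$, where $x\in\Omega$ and $t\in I$.
Then \eqref{eq:1.1} has a solution in $\Omega\times I$ with $u\le F(t,h)$ and $v\le G(t,h)$.
\end{lemma}
{\bf Proof.}
Put $\overline{u}:=F(t,h)$ and $\overline{v}:=G(t,h)$.
By \eqref{eq:1.2} and \eqref{eq:2.1}, $\partial_t\overline{u}-\Delta\overline{u}\ge\overline{v}^p$.
Since $\overline{u}\ge 0$, it follows that
$$
\overline{u}(t)\ge S(t-\tau)\overline{u}(\tau)+\int_\tau^tS(t-s)\overline{v}(s)^p\,ds,\qquad 0<\tau<t.
$$
Indeed, write Green's formula for $\overline{u}$ in $D\times(\tau,t)$ with $D\Subset\Omega$,
drop the nonnegative lateral boundary term, and let $D\uparrow\Omega$.
By H\"older's inequality and $S(\tau)1\le 1$ we have
$\overline{u}(\tau)\ge(S(\tau)\phi)^a\ge S(\tau)\phi^a\ge S(\tau)u_0$.
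Hence the first term on the right is at least $S(t)u_0$, and we may let $\tau\to 0$.
The same applies to $\overline{v}$, so $\Phi(\overline{u},\overline{v})\le(\overline{u},\overline{v})$.
As $\Phi$ preserves order, the iterates $\Phi^n(0,0)$ increase and stay below $(\overline{u},\overline{v})$,
which is bounded on $\Omega\times J$ for compact $J\subset I$.
By monotone convergence their limit is a solution.
$\Box$

\section{Solvability of the weakly coupled system}
\subsection{The existence theorem}
We write $m:=\max\{P,Q\}$ and $W_0:=u_0^{r_1}+v_0^{r_2}$.
The constants in the theorem depend only on $N$, $p$, $q$, $r_1$, $r_2$ and, in (ii), on $\sigma/r$.
\begin{theorem}
\label{Theorem:3.1}
Let $r_1,r_2\in[1,\infty)$, and let $u_0\in L^{r_1,\infty}_{\rm uloc}(\Omega)$ and
$v_0\in L^{r_2,\infty}_{\rm uloc}(\Omega)$ be nonnegative.
\begin{itemize}
\item[{\rm (i)}]
If $pq\le 1$ and $m<2$, in particular if $m\le 0$,
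then \eqref{eq:1.1} has a solution in $\Omega\times(0,\infty)$.
\item[{\rm (ii)}]
Let $0<m\le 2$ and $1<\sigma<r\le\min\{r_1,r_2\}$.
There are $\gamma_1,T_1>0$ such that, if
\begin{equation}
\label{eq:3.1}
[W_0]_\rho\le\gamma_1\rho^{N(1-\frac{2}{m})}
\end{equation}
for some $\rho>0$, then \eqref{eq:1.1} has a solution in $\Omega\times(0,\min\{\rho^2,T_1\}]$ with
$$
u^{r_1}+v^{r_2}\le C\bigl[S(t)W_0^{\frac{\sigma}{r}}\bigr]^{\frac{r}{\sigma}}+C.
$$
When $P>0$ and $Q>0$, there is also $\gamma_2>0$ such that, if
\begin{equation}
\label{eq:3.2}
[W_0]_\rho\le\gamma_2\min\left\{\rho^{N(1-\frac{2}{P})},\,\rho^{N(1-\frac{2}{Q})}\right\}
\end{equation}
for some $\rho>0$, then \eqref{eq:1.1} has a solution in $\Omega\times(0,\rho^2]$ with
\begin{equation}
\label{eq:3.3}
u^{r_1}+v^{r_2}\le C\bigl[S(t)W_0^{\frac{\sigma}{r}}\bigr]^{\frac{r}{\sigma}}.
\end{equation}
\item[{\rm (iii)}]
Let $m>0$. There are $\gamma_3,T_2>0$ such that, if
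$$
\int_0^T\|S(s)W_0\|_\infty^{\frac{m}{N}}\,ds\le\gamma_3
$$
for some $T>0$, then \eqref{eq:1.1} has a solution in $\Omega\times(0,\min\{T,T_2\}]$ with
$u^{r_1}+v^{r_2}\le CS(t)W_0+C$.
When $P>0$ and $Q>0$, there is also $\gamma_4>0$ such that, if
$$
\int_0^T\left\{\|S(s)W_0\|_\infty^{\frac{P}{N}}+\|S(s)W_0\|_\infty^{\frac{Q}{N}}\right\}ds\le\gamma_4
$$
for some $T>0$, then \eqref{eq:1.1} has a solution in $\Omega\times(0,T]$ with
$u^{r_1}+v^{r_2}\le CS(t)W_0$.
\end{itemize}
\end{theorem}
{\bf Proof.}
In each case we apply Lemma~\ref{Lemma:2.2}, with $I$ the time interval in the statement.
We check \eqref{eq:2.1} for $F$; the check for $G$ is symmetric.

For (ii) let $\theta:=\sigma/r$, and for (iii) let $\theta:=1$. Put
$$
\phi:=W_0^\theta,\qquad a:=\frac{1}{\theta r_1},\qquad b:=\frac{1}{\theta r_2},\qquad
M(t):=\|S(t)\phi\|_\infty^{1/\theta}.
$$
Take $c=1$ for the first half of each assertion and $c=0$ for the second half.
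If $c=0$, we may assume $h>0$: otherwise $W_0=0$ almost everywhere,
and $(0,0)$ is a solution because $P,Q>0$ forces $p,q>0$.
Since $bp-a=P/(N\theta)$ and $aq-b=Q/(N\theta)$, and since $h\ge 1$ when $c=1$, we have
\begin{equation}
\label{eq:3.4}
\max\{h^{bp-a},h^{aq-b}\}\le k_0(t):=
\left\{
\begin{array}{ll}
C\bigl(1+M(t)^{\frac{m}{N}}\bigr) & \mbox{if }c=1,\vspace{3pt}\\
M(t)^{\frac{P}{N}}+M(t)^{\frac{Q}{N}}\quad & \mbox{if }c=0.
\end{array}
\right.
\end{equation}
We shall find a solution with $u\le 2h^a$ and $v\le 2h^b$.
Then $u^{r_1}+v^{r_2}\le Ch^{1/\theta}$, which gives all four pointwise bounds.
\vspace{5pt}

\noindent
{\it Assertion}~(ii).
Here $\theta<1$ and $a,b\le 1/\sigma<1$.
Lemma~\ref{Lemma:2.1} gives $M(t)\le Ct^{-N/2}[W_0]_\rho$ for $t\le\rho^2$. Hence
$$
tM(t)^{\frac{\kappa}{N}}\le C\rho^{2-\kappa}[W_0]_\rho^{\frac{\kappa}{N}},
\qquad 0<t\le\rho^2,\quad 0<\kappa\le 2.
$$
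Use this with $\kappa=m$ and \eqref{eq:3.1}, or with $\kappa=P,Q$ and \eqref{eq:3.2}.
We see that $tk_0(t)$ is as small as we please on $I$, once $\gamma_1$ and $T_1$, or $\gamma_2$, are small.

Define $F$ and $G$ by \eqref{eq:1.3} and put $z:=2^pt\xi^{bp-a}$. Then
$$
F=\xi^a(1+z),\qquad F_{\xi\xi}=\xi^{a-2}\bigl[\,bp(bp-1)z-a(1-a)\,\bigr].
$$
At $\xi=h$ we have $z\le 2^ptk_0(t)$ by \eqref{eq:3.4}, so we can arrange that $(1+p^2)z\le a(1-a)$.
This gives $\xi^a\le F\le 2\xi^a$ and $F_{\xi\xi}\le 0$.
In the same way $G\le 2\xi^b$, and therefore $F_t=(2\xi^b)^p\ge G^p$.
Thus \eqref{eq:2.1} holds, and (ii) is proved.
\vspace{5pt}

\noindent
{\it Assertion}~(iii).
The function $M$ is nonincreasing, so the hypothesis makes it finite for all $t>0$.
Let $k(t)$ be the mean of $k_0$ over $(t/2,t)$.
Then $k$ is continuous and $k_0(t)\le k(t)\le k_0(t/2)$.
If $\gamma_3$ and $T_2$, or $\gamma_4$, are small, then
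$$
K(t):=\int_0^tk(s)\,ds\le 2\int_0^tk_0(s)\,ds\le 2^{-\max\{p,q\}},\qquad t\in I.
$$
The functions $F:=(1+2^pK)\xi^a\le 2\xi^a$ and $G:=(1+2^qK)\xi^b\le 2\xi^b$ are concave in $\xi$,
and \eqref{eq:3.4} gives $F_t=2^pk\xi^a\ge(2\xi^b)^p\ge G^p$ at $\xi=h$.
This proves (iii).
\vspace{5pt}

\noindent
{\it Assertion}~(i).
Note that $m\le 0$ means $p\le r_2/r_1$ and $q\le r_1/r_2$, so that $pq\le 1$.
Let $s_i:=1$ if $r_i=1$. Otherwise take $s_i\in(1,r_i)$, so close to $r_i$ that
$\kappa:=\max\{P(s_1,s_2),Q(s_1,s_2),0\}<2$.
Put $\phi:=u_0^{s_1}+v_0^{s_2}$, $a:=1/s_1$, $b:=1/s_2$ and $c:=1$.
By Lemma~\ref{Lemma:2.1}, $|||\phi|||_{1,1}<\infty$ and $1\le h\le C(1+t^{-N/2})$ for $t>0$,
where $C$ now depends on the data. Hence
$$
\max\{h^{bp-a},h^{aq-b}\}\le h^{\frac{\kappa}{N}}\le k(t):=C(1+t^{-\frac{\kappa}{2}}),
$$
and $K(t):=\int_0^tk(s)\,ds$ is finite for all $t>0$.
The numbers $\lambda:=\max\{1,p\}$ and $\mu:=\max\{1,q\}$ satisfy $p\mu\le\lambda$ and $q\lambda\le\mu$.
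The functions $F:=e^{\lambda K}\xi^a$ and $G:=e^{\mu K}\xi^b$ are concave in $\xi$, and
$F_t=\lambda ke^{\lambda K}\xi^a\ge e^{p\mu K}\xi^{bp}=G^p$ at $\xi=h$.
This proves (i).
$\Box$
\vspace{5pt}

In the scale invariant case the supersolution \eqref{eq:1.3} is global in time,
and we recover \cite[Corollary~3.1]{IKS}.
\begin{corollary}
\label{Corollary:3.1}
Assume that
$$
r_1=\frac{N}{2}\frac{pq-1}{p+1}>1,\qquad r_2=\frac{N}{2}\frac{pq-1}{q+1}>1,
$$
and let $1<\sigma<r\le\min\{r_1,r_2\}$.
If $u_0$ and $v_0$ are nonnegative and small enough in $L^{r_1,\infty}(\Omega)$ and $L^{r_2,\infty}(\Omega)$,
respectively, then \eqref{eq:1.1} has a solution in $\Omega\times(0,\infty)$ satisfying \eqref{eq:3.3}.
\end{corollary}
{\bf Proof.}
Here $P=Q=2$ and
$[W_0]_\rho\le C\|u_0\|_{L^{r_1,\infty}(\Omega)}^{r_1}+C\|v_0\|_{L^{r_2,\infty}(\Omega)}^{r_2}$.
So \eqref{eq:3.2} holds for every $\rho>0$, and the proof of (ii) applies with $I=(0,\infty)$.
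$\Box$

\subsection{Comparison with the original statement}
\begin{remark}
\label{Remark:3.1}
{\rm
In \cite[Theorem~3.1]{IKS}, assertion~(i) is stated for $m\le 0$.
Assertion~(ii) is stated for $1<\sigma\le\sigma_*$ with some $\sigma_*>1$; here any $\sigma_*\in(1,r)$ will do.
Its smallness conditions are imposed there on $|||W_0|||_{1,\rho}$.
We impose them on the smaller quantity $[W_0]_\rho$, which also admits $W_0=d|x|^{-N}$ for small $d>0$.
Assertion~(iii) is unchanged.
}
\end{remark}
\begin{remark}
\label{Remark:3.2}
{\rm
Condition~(3.3) of \cite{IKS}, as printed in the arXiv version, has a maximum where \eqref{eq:3.2} has a minimum.
The two agree if $P=Q$, but in general the maximum does not suffice. Take
$$
\Omega={\bf R},\quad p=q=2,\quad r_1=2,\quad r_2=3,\quad u_0=v_0\equiv L:=2\rho^{-2},\quad 0<\rho<1.
$$
Then $P=1/6$, $Q=2/3$ and, for any given $\gamma_2>0$ and all small $\rho$,
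$$
|||W_0|||_{1,\rho}=2\rho(L^2+L^3)\le 32\rho^{-5}\le\gamma_2\rho^{-11}
=\gamma_2\max\left\{\rho^{1-\frac{2}{P}},\,\rho^{1-\frac{2}{Q}}\right\}.
$$
Every solution dominates the iterates $\Phi^n(0,0)$.
For $t<1/L=\rho^2/2$, both components of these iterates increase to $L/(1-Lt)$.
Hence there is no solution in $\Omega\times(0,\rho^2]$.
}
\end{remark}

\end{document}
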